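\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Er}{\mathcal E}
\newcommand{\Tail}{\mathcal T_\varphi}
\newcommand{\eps}{\varepsilon}

\title{Erasing Moments: A Universal Separator and\\ Sharp Prophet Inequalities under Moment Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cristi, Russo, and Zhang built special families of distributions that share all moments but call for different decisions. We show that every bounded family can be turned into such a family. One affine map moves each law on $[0,R]$ by at most $\eps$ and makes all its moments above a chosen order $k$ independent of the input. The outputs can satisfy $\E e^{\varphi(X)}<\infty$ whenever $\varphi$ is nondecreasing and $\int^\infty\varphi(x)x^{-3/2}dx<\infty$. This tail condition is sharp.

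As a consequence, in online selection with additive rewards, the worst-case competitive ratio given all moments is exactly the ratio given the means. We compute its reciprocal up to an absolute additive constant for every vector of means, when one of $m$ items is selected and the benchmark is the $r$-th largest value. In the worst case the ratio is
\[
\frac1{\ln(m/r)+O(1)},\qquad\text{uniformly in }1\le r\le m.
\]
The previous bound was $\Theta_r(1/\log m)$ for fixed $r$. We also treat multiple selections, and we prove that for i.i.d.\ values the optimal ratio given all moments tends to $1/e$.
\end{abstract}

\section{Introduction}

A decision maker who knows every moment of a distribution may still know little about how to act. Correa, Cristi, Livanos, Verdugo, and Zhang \cite{CCLVZ} proved that the best prophet inequality based on moments has ratio $\Theta(1/\log m)$. Cristi, Russo, and Zhang \cite{CRZ} then constructed a binary and an $N$-way family of moment-equivalent laws. From these they derived impossibility results for inventory, pricing, secretary, and order-statistic prophet problems.

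These arguments start from a particular moment-equivalent family and fit the decision problem to its atoms, which costs constant factors. It also leaves open whether the higher moments have any worst-case value at all. We reverse the order: first choose the hard instances freely, and then erase their higher moments.

\subsection{Our Contributions and Technical Summary}

\paragraph{Key Construction.}
The \emph{moment eraser} (\textbf{Theorem~\ref{thm:eraser}}) adds a small discrete tail to an arbitrary law on $[0,R]$. The tail cancels all dependence of the moments of order above $k$ on the input, and it is negligible for payoffs that grow at most like $x^k$. This replaces the two separators of \cite[Theorems 3.1 and 3.2]{CRZ} by one whose members have prescribed shapes and can be uncountably many. The construction works in every regular tail class in which moments fail to determine the law (\textbf{Proposition~\ref{prop:threshold}}).

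\paragraph{Main Results.}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \underline{\emph{Exact transfer} (\textbf{Theorem~\ref{thm:transfer}}).} Fix any values of the first $k\ge1$ moments. In the worst case, disclosing all remaining moments does not change the optimal competitive ratio. This holds at every finite horizon, for every downward-closed constraint and every Lipschitz benchmark.

\item \underline{\emph{Sharp prophet inequalities} (\textbf{Theorem~\ref{thm:prophet} and Corollary~\ref{cor:worst}}).} For each vector of means we give an explicit formula for the reciprocal of the optimal ratio, up to an absolute additive constant. In particular, the optimal moment-based ratio against the $r$-th largest value satisfies
\[
\ln(m/r)-24\ \le\ \frac1{\rho^{\rm mom}_{m,r}}\ \le\ \ln(m/r)+4\qquad(1\le r\le m).
\]
The upper bound in \cite[Theorem 7.1]{CRZ} is $b_r/\ln m$ for fixed $r$, with $b_r$ of order $8^rr!$. Selecting $\ell\le r$ items multiplies our ratio by $\ell$ (\textbf{Corollary~\ref{cor:multi}}). If all items share $k$ fixed, nondegenerate moments, the reciprocal becomes $\frac1k\ln\frac mr-\ln\ln\frac mr+O(1)$ (\textbf{Theorem~\ref{thm:k}}).

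\item \underline{\emph{Identical distributions and random order} (\textbf{Theorem~\ref{thm:iid}}).} In both models the optimal ratio of expected rewards tends to $1/e$, the value with no distributional information.

\item \underline{\emph{Light tails} (\textbf{Corollary~\ref{cor:light}}).} The newsvendor, pricing, and secretary bounds of \cite{CRZ} persist under assumptions as strong as $\E e^{X^{0.49}}<\infty$. The $N$-way laws of \cite{CRZ} have tails of lognormal type and violate such assumptions.
\end{enumerate}

\subsection{Related Work}

\paragraph{The moment problem.}
Boas \cite{Boas} showed that every sequence is the moment sequence of a signed measure on the half-line, and Dur\'an \cite{Duran} obtained Schwartz densities. Indeterminate measures are known to be dense \cite{BC}. For finite families, a qualitative form of our construction is close to these classical facts. Our applications need more: uniformity over all laws on $[0,R]$, control of the $k$-th moment of the added mass, and a prescribed tail class. The tools are a kernel with vanishing moments, as in density estimation \cite{Devroye}, and Ingham's product of sinc functions \cite{Ingham}. For finitely many moments on a finite grid, Megow, Stein, and Verschae \cite{MSV} match the moments of point masses by adding a small correction and normalizing. We use the same final step.

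\paragraph{Prophet inequalities with moments.}
The $\Omega(1/\log m)$ algorithm of \cite{CCLVZ} uses only the means and a random threshold on a geometric scale. The upper bounds of \cite{CCLVZ,CRZ} use growing blocks and a hidden switch point. We keep both ideas. Log-uniform thresholds and increasing price sequences also go back to online search \cite{EFKT}. The new issue in a sharp analysis is that a rule can spend its unused stopping probability on late items with large means. Our algorithm exploits this, and our upper bound controls it by a bootstrap argument.

\paragraph{Identical distributions.}
For an unknown common law, Correa, D\"utting, Fischer, and Schewior \cite{CDFS} proved that $1/e$ is asymptotically optimal. We reduce to their theorem. In contrast, Feng, Jin, Wu, and Xiang \cite{FJWX} obtain $0.7419$ from the single number $\E\max_iX_i$. The i.i.d.\ result of \cite{CRZ} concerns the probability of selecting a maximum, not the expected reward.

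\subsection{Organization}
Section~\ref{sec:prelim} sets up the model and Section~\ref{sec:framework} states the construction. Sections~\ref{sec:light}--\ref{sec:iid} contain the applications. Section~\ref{sec:proof} proves the construction, and Section~\ref{sec:end} records what remains open.

\section{Preliminaries}\label{sec:prelim}

All laws are on $\R_+=[0,\infty)$. We write $\ln^+x=\ln\max\{1,x\}$, and $X_{(r)}$ for the $r$-th largest of $X_1,\dots,X_m$.

\subsection{Background on Moments and Tails}
Let $M_n(\psi)=\int x^n\,d\psi$. For a signed measure $\sigma$, let $\|\sigma\|_k=\int(1+x^k)\,d|\sigma|$. A nondecreasing function $\varphi:\R_+\to\R_+$ is \emph{admissible} if
\[
\int_1^\infty\varphi(x)\,x^{-3/2}\,dx<\infty .
\]
The \emph{tail class} $\Tail$ consists of the laws with finite moments of all orders and $\int e^\varphi d\psi<\infty$. The choice $\varphi=0$ gives the model of \cite{CRZ}.

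An \emph{instance} is a product law $\psi=\psi_1\otimes\dots\otimes\psi_m$. Its \emph{disclosure} is the list of the moment sequences of its coordinates. Changing one coordinate at a time shows that, for Borel $u$ with $|u(x)|\le\prod_i(1+x_i^k)$,
\begin{equation}\label{eq:tel}
|\E_\psi u-\E_{\tilde\psi}u|\le\sum_i\|\psi_i-\tilde\psi_i\|_k\prod_{j\ne i}\max\{\|\psi_j\|_k,\|\tilde\psi_j\|_k\}.
\end{equation}

\subsection{Background on Online Selection}
In a \emph{selection problem}, $m$ labeled items arrive in an order that has a known law and is independent of their values. A randomized rule sees each label and value and decides irrevocably whether to accept. The accepted set must lie in a given downward-closed family containing all singletons. The reward is the sum of the accepted values. The benchmark is $\E\,b(X)$ for a given Lipschitz function $b\ge0$.

The \emph{value} of a class of instances is the supremum of those $\alpha$ for which one rule has expected reward at least $\alpha\,\E\,b(X)$ throughout the class. Let $a$ list the first $k$ moments of every coordinate of some instance. We define two quantities.
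\begin{itemize}
\item $\rho_k(a)$ is the value of the class of all instances with first $k$ moments $a$.
\item $\rho_\infty^\varphi(a)$ is the infimum, over disclosures extending $a$, of the value of the class of instances with that disclosure and with all coordinates in $\Tail$.
\end{itemize}
For one selection, fixed order, and $b(X)=X_{(r)}$, let $\rho^{\rm mom}_{m,r}$ be the infimum of $\rho^0_\infty(\mu)$ over all mean vectors $\mu$. The definition in \cite{CRZ} also requires the rule to be measurable in the disclosure. Our bounds on $\rho^{\rm mom}_{m,r}$ hold under either convention, because our algorithms are explicit and our impossibility results fix the disclosure.

\section{A Universal Moment-Matching Framework}\label{sec:framework}

\subsection{The Moment Eraser}

\begin{theorem}\label{thm:eraser}
Fix an integer $k\ge0$, numbers $R>0$ and $\eps\in(0,1)$, and an admissible $\varphi$. There are numbers $\delta\in(0,\eps]$ and $c_1,c_2,\ldots\ge0$ with $c_1,\dots,c_k\le\eps$, pairwise disjoint countable sets $\Lambda_\theta\subset(R,\infty)$ indexed by $\theta\in[\frac14,\frac12)$, and affine maps $\Er_\theta$ from the laws on $[0,R]$ into $\Tail$, such that for all $\psi$ and $\theta$:
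\begin{enumerate}[label=(\roman*)]
\item $\Er_\theta\psi$ is the sum of $(1-\delta)\psi$ and a measure on $\Lambda_\theta$, and $\|\Er_\theta\psi-\psi\|_k\le\eps$;
\item $M_n(\Er_\theta\psi)=(1-\delta)M_n(\psi)+c_n$ for $1\le n\le k$, and $M_n(\Er_\theta\psi)=c_n$ for all $n>k$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. For example, take $k=0$ and apply the theorem to point masses, using a different $\theta$ for each. This gives a continuum of mutually singular laws with one moment sequence, one law with mass at least $1-\eps$ at each point of $[0,R]$. Some bound on the inputs is necessary, since the outputs have a common moment of order $k+1$.

When $\theta$ is irrelevant we write $\Er=\Er_{1/4}$. Applying $\Er$ to every coordinate and using \eqref{eq:tel} gives the following.

\begin{corollary}\label{cor:bounded}
Let $\mathcal F$ be a family of instances on $[0,R]^m$ that agree, coordinate by coordinate, on the first $k\ge0$ moments. For every $\eps>0$ and admissible $\varphi$, there are instances $\tilde\psi$, for $\psi\in\mathcal F$, with one common disclosure and with coordinates in $\Tail$, such that
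\[
|\E_{\tilde\psi}u-\E_\psi u|\le\eps\qquad\text{for all Borel $u$ with }|u(x)|\le\prod_i(1+x_i^k).
\]
If $\psi$ is i.i.d., so is $\tilde\psi$.
\end{corollary}

\subsection{The Tail Threshold}
Admissibility cannot be relaxed. The next statement is a classical form of Carleman's criterion, and we include the short derivation.

\begin{proposition}\label{prop:threshold}
Let $\varphi\ge0$ be nondecreasing and not admissible, with $\Phi(t)=\varphi(e^t)$ convex on $[0,\infty)$. Then every law with $\int e^\varphi d\psi<\infty$ has finite moments and is determined by them.
\end{proposition}

\begin{proof}
We have $\int_0^\infty\Phi(t)e^{-t/2}dt=\infty$. By Tonelli's theorem the same holds for the right derivative $\Phi'$, which is therefore unbounded. Let $t_n=\inf\{t\ge0:\Phi'(t)\ge n\}$. On $t\ge0$, the function $nt-\Phi(t)$ is maximal at $t_n$. Hence $x^n\le e^{nt_n}e^{\varphi(x)}$ for all $x\ge0$, and $M_n(\psi)\le Ce^{nt_n}$ with $C=\int e^\varphi d\psi\ge1$. Thus
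\[
\sum_{n\ge1}M_n(\psi)^{-1/(2n)}\ge C^{-1/2}\sum_{n\ge1}e^{-t_n/2}=\frac{C^{-1/2}}2\int_0^\infty\lfloor\Phi'(t)\rfloor e^{-t/2}dt=\infty .
\]
By Carleman's theorem \cite[Theorem 2.7]{Schm}, divergence of this series implies determinacy on $\R_+$.
\end{proof}

For example, suppose $\varphi(x)=\sqrt x/(\ln x)^p$ for large $x$. If $p\le1$, the moments give full information. If $p>1$, every impossibility result below holds within $\Tail$.

\section{Ambiguity under Light Tails: Newsvendor, Pricing, and Secretary}\label{sec:light}

Corollary~\ref{cor:bounded} reduces three lower bounds of \cite{CRZ} to examples with bounded support.

\begin{corollary}\label{cor:light}
Let $\varphi$ be admissible and $\eps>0$. In each of the following problems there is a family of moment-equivalent laws in $\Tail$ such that every randomized rule fails on some member, in the stated sense.
\begin{enumerate}[label=(\alph*)]
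\item For the newsvendor profit $\E\min\{X,q\}-(1-\beta)q$ with $\beta\in(0,1)$, it earns at most an $\eps$ fraction of the optimum.
\item For the posted-price revenue $p\,\P(X\ge p)$, it earns at most an $\eps$ fraction of the optimum.
\item Given $m$ i.i.d.\ values, it selects a maximum with probability at most $s_m+\eps$, where $s_m$ is the classical secretary value.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $0<\eta<(1-\beta)/2$. Compare the constant demand $1$ with the two-point demand of mean $1$ that equals $\eta$ with probability $1-\eta$. Their optimal profits are at least $\beta$ and $\beta\eta$. A rule with mean order $\bar q$ earns at most $\beta\bar q$ and $\eta-(1-\beta)\bar q/2$, respectively. So either the first ratio is at most $2\eta/(1-\beta)$, or the second profit is nonpositive. Take $\eta$ small and apply Corollary~\ref{cor:bounded} with $k=1$, noting that $\min\{x,q\}\le x$.

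(b) For $j=1,\dots,N$, with $N\ge2$, let $X=N^j$ with probability $N^{-j}$ and $X=0$ otherwise. Each law has mean $1$ and optimal revenue $1$. The revenues of any one price sum to at most $2$ over these laws, so any lottery earns at most $2/N$ on one of them. Take $N$ large and apply Corollary~\ref{cor:bounded} with $k=1$, noting that $p\one\{x\ge p\}\le x$.

(c) By \cite[Lemma 6.1]{CRZ}, there is $N=N(m,\eps)$ such that every rule succeeds with probability at most $s_m+\eps/2$ on i.i.d.\ draws from some law on $\{1,\dots,N\}$. Apply Corollary~\ref{cor:bounded} with $k=0$.
\end{proof}

\section{Higher-Moment Ambiguity: Exact Transfer for Online Selection}\label{sec:transfer}

For selection problems we can remove the bound on the support and preserve the first $k$ moments exactly.

\begin{theorem}\label{thm:transfer}
For every selection problem, every $k\ge1$, every list $a$ of first $k$ moments, and every admissible $\varphi$, we have $\rho^\varphi_\infty(a)=\rho_k(a)$.
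\end{theorem}

The next two lemmas concern a single coordinate. The first is standard.

\begin{lemma}\label{lem:interior}
Let $a=(a_1,\dots,a_k)$ be the first $k$ moments of a law. Then $a$ is of one of two kinds.
\begin{itemize}
\item \emph{Degenerate:} only one law has these moments, and it is supported on at most $k$ points.
\item \emph{Interior:} there are $c\in(0,1]$ and $R_0\ge1$ such that every vector within sup-distance $c$ of $(1,a_1,\dots,a_k)$ lists the moments of orders $0,\dots,k$ of a positive measure on $[0,R_0]$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the convex cone of moment vectors of orders $0,\dots,k$ of positive measures. Suppose $(1,a)$ is on its boundary. A supporting hyperplane gives a nonzero polynomial of degree at most $k$ that is nonnegative on $\R_+$ and has integral zero under every compatible law. Such a law is carried by the zeros of the polynomial, and a Vandermonde system determines its weights.

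Otherwise $(1,a)$ is an interior point. The finitely supported measures give a dense convex subset of the cone, which has the same interior. So $(1,a)$ lies inside a simplex whose vertices come from finitely supported measures.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $a$ be interior, $\gamma\in(0,1)$, and $\eta=c\gamma/2$. For every $R\ge R_0$ there is a moment sequence extending $a$ with the following property. Each law $\psi$ on $[0,R]$ whose first $k$ moments are within $\eta$ of $a$ is within $\|\cdot\|_1$-distance $(6+2a_1)\gamma$ of a law in $\Tail$ with that moment sequence.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:eraser} with $\eps\le\gamma$ so small that $a_n'=(a_n-c_n)/(1-\delta)$ is within $\eta$ of $a_n$ for all $n\le k$. The numbers $(a_n'-(1-\gamma)M_n(\psi))/\gamma$ are then within $2\eta/\gamma=c$ of $a_n$. Hence they are the moments of a law $\zeta$ on $[0,R_0]$.

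The law $\psi'=(1-\gamma)\psi+\gamma\zeta$ has first moments $a'$. So $\Er\psi'$ has the moment sequence $(a_1,\dots,a_k,c_{k+1},c_{k+2},\dots)$. Finally,
\[
\|\Er\psi'-\psi\|_1\le2\eps+\gamma(\|\psi\|_1+\|\zeta\|_1)\le(6+2a_1)\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Clearly $\rho^\varphi_\infty(a)\ge\rho_k(a)$. For the converse, we may assume that the largest mean $\mu_{\max}$ is positive, since otherwise the instance is known. Fix $0<\alpha<\rho^\varphi_\infty(a)$ and a small $\gamma>0$. Constants $C,C'$ below depend only on $a$, $\alpha$, and the problem.

Degenerate coordinates have known, finitely supported laws, and we leave them unchanged throughout. Let $\eta$ be the least of the numbers from Lemma~\ref{lem:exact} over the other coordinates. Call an instance \emph{close} if those coordinates have their first $k$ moments within $\eta$ of $a$.

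For each large integer $R$, Lemma~\ref{lem:exact} gives one disclosure extending $a$. Let $\pi_R$ be a rule with guarantee $\alpha$ under it. Given the values $x$, the expected reward of any rule lies in $[0,\sum_ix_i]$, and $b$ grows at most linearly. By \eqref{eq:tel}, on every close instance supported on $[0,R]^m$ the rule $\pi_R$ satisfies
\begin{equation}\label{eq:approx}
\E[\text{reward}]\ge\alpha\,\E\,b(X)-C\gamma .
\end{equation}

Choose $h\le\gamma$ so small that rounding down to $h\Z$ changes the first $k$ moments of any compatible law by at most $\eta/2$. This is possible because rounding changes $x^n$ by at most $nhx^{n-1}$. On grid values, a rule is described by countably many conditional acceptance probabilities. Along a subsequence of the $\pi_R$ all of them converge, which defines a feasible rule $\pi$. The reward on a finitely supported instance is a polynomial in finitely many of these probabilities. So $\pi$ satisfies \eqref{eq:approx} on every close, finitely supported grid instance.

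Now take any instance with first moments $a$, and let $X'$ be the rounded values. The truncations $X_i'\one\{X_i'\le R\}$ form a close instance for large $R$. By dominated convergence, $\pi$ satisfies \eqref{eq:approx} on $X'$. Since $b$ is Lipschitz, running $\pi$ on the rounded values earns at least $\alpha\,\E\,b(X)-C'\gamma$.

Finally, with probability $\sqrt\gamma$ we instead accept only an item of largest mean. For small $\gamma$ we have $\sqrt\gamma\,\mu_{\max}\ge C'\gamma$, so the mixed rule has guarantee $(1-\sqrt\gamma)\alpha$. Let $\gamma\to0$.
\end{proof}

\section{Order-Statistic Ambiguity: Sharp Prophet Inequalities}\label{sec:prophet}

In this section the order is fixed, one item is selected unless stated otherwise, and the benchmark is $\E X_{(r)}$. Let $\mu\ne0$ be the vector of means, and put
\[
S_i=\sum_{j\ge i}\mu_j,\qquad S=S_1,\qquad f(T)=\max\{\mu_i:S_i\le rT\},
\]
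where an empty maximum is $0$. The \emph{fallback level} $F$ is the solution of
\begin{equation}\label{eq:F}
F=\mu_{\max}+\int_F^{S/r}f(T)\,\frac{dT}T ,
\end{equation}
where the integral is $0$ if $F\ge S/r$. The right side is continuous and nonincreasing in $F>0$, so there is exactly one solution, and $F\ge\mu_{\max}$. Informally, a threshold $T$ is no longer useful once $S_i\le rT$, and the probability assigned to it can then earn $f(T)$.

\begin{theorem}\label{thm:prophet}
For all $1\le r\le m$, all $\mu\ne0$, and all admissible $\varphi$,
\[
\ln^+\frac S{rF}-22\ \le\ \frac1{\rho^\varphi_\infty(\mu)}=\frac1{\rho_1(\mu)}\ \le\ \ln^+\frac S{rF}+4 .
\]
\end{theorem}

The equality is Theorem~\ref{thm:transfer}. We prove the two inequalities in turn.

\subsection{The Algorithm}
We mix several rules with nonnegative weights. If the total weight is $B$ and the weighted reward is at least the benchmark, the normalized mixture has guarantee $1/B$.

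\begin{proof}[Proof of the right inequality in Theorem~\ref{thm:prophet}]
Let $\theta_i=S_i/r$. Call $X_i$ \emph{high} if $X_i\ge\theta_i$, and \emph{low} otherwise. Put
\[
p_i=\P(X_i\ge\theta_i),\qquad h_i=\E[X_i;X_i\ge\theta_i],\qquad U_i=\sum_{j\ge i}h_j\le S_i .
\]
Let $Y<S/r$ be the largest low value, or $0$ if there is none. If $X_{(r)}>Y$, then the top $r$ values are all high. Hence
\begin{equation}\label{eq:split}
\E X_{(r)}\le\E Y+U_1/r .
\end{equation}

The \emph{high rule} accepts the first high value. Started at item $i$, it earns at least $U_i/(2r)$. Indeed, by backward induction it earns at least
\[
h_i+(1-p_i)\frac{U_{i+1}}{2r}\ge h_i-\frac{p_i\theta_i}2+\frac{U_{i+1}}{2r}\ge\frac{h_i}2+\frac{U_{i+1}}{2r}\ge\frac{U_i}{2r}.
\]

The \emph{threshold rule} $T$ accepts the first value at least $T$ among the indices with $\theta_i>T$. These indices form an initial segment. If there is no such value, it accepts an item of largest mean among the remaining indices. Let $q(T)$ be the probability that it stops in the initial segment. Then $q$ is nonincreasing and $q(T)\ge\P(Y\ge T)$. By independence, the rule earns at least $Tq(T)+(1-q(T))f(T)$.

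Give weight $1$ to accepting an item of largest mean, weight $2$ to the high rule, and weight $1$ to the threshold $F$. Give density $dT/T$ to the thresholds in $[F,S/r]$. The total weight is $4+\ln^+(S/(rF))$. By \eqref{eq:F}, the weighted reward is at least
\begin{multline*}
\mu_{\max}+\frac{U_1}r+Fq(F)+\int_F^{S/r}q(T)\,dT+(1-q(F))(F-\mu_{\max})\\
\ge\frac{U_1}r+F+\int_F^\infty\P(Y\ge T)\,dT .
\end{multline*}
By \eqref{eq:split}, this is at least $\E X_{(r)}$.
\end{proof}

\subsection{The Hard Instances}
Fix the first moments of each coordinate, and fix a stopping rule $\tau$ with guarantee $1/B$ on all compatible instances. A \emph{prefix} $P$ of length $t$ is a choice of compatible laws for the first $t$ coordinates. Define
\[
A(P)=B\,\P(\tau\le t),\qquad w(P)=B\,\E[X_\tau;\tau\le t].
\]
Let $b(P)$ be the expected $r$-th largest of $X_1,\dots,X_t$, or $0$ if $t<r$. Always $0\le A(P)\le B$. For a full instance, $b(P)\le w(P)$.

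For a shorter prefix, $w$ may lag behind $b$. The next lemma says that if the lag is small, a ladder of increasing values forces the rule to spend stopping probability.

\begin{lemma}\label{lem:ladder}
Suppose $G>0$ and $\sqrt{b(P')}\le\sqrt{w(P')}+\sqrt G$ for every prefix $P'$. Let $P$ be a prefix, let $V\ge H\ge\max\{w(P),G\}$, and set $J=\lfloor(V/H)^{1/3}\rfloor$ and $v_j=V/j^3\ge H$ for $1\le j\le J$. Suppose $P$ can be extended by consecutive blocks $j=J,J-1,\dots,1$ such that block $j$ has values in $[0,v_j]$ and contains in expectation at least $4jr$ values equal to $v_j$. Then
\[
B-A(P)\ge\ln(V/H)-17 .
\]
\end{lemma}

\begin{proof}
Let $w_j$ be the value of $w$ after block $j$, and let $w_{J+1}=w(P)$. Let $\lambda\ge4jr$ be the expected number of copies of $v_j$ in block $j$. By Chebyshev's inequality, fewer than $r$ copies appear with probability at most $\lambda/(\lambda-r)^2\le1/j$. So $b\ge v_j(1-1/j)$ after that block. The hypothesis and $G/v_j\le(j/J)^3$ give
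\[
w_j\ge v_j\Bigl(1-\frac1j\Bigr)-2\sqrt{Gv_j}\ge v_j\Bigl(1-\frac1j-2(j/J)^{3/2}\Bigr).
\]
In block $j$, the quantity $A$ grows by at least $(w_j-w_{j+1})/v_j$. Sum by parts and use $J^3w(P)\le V$:
\begin{align*}
B-A(P)&\ge\frac1V\sum_{j=1}^J\bigl(j^3-(j-1)^3\bigr)w_j-1\\
&\ge\sum_{j=1}^J\Bigl(\frac3j-\frac3{j^2}\Bigr)-\sum_{j=1}^J\frac3j\Bigl(\frac1j+2(j/J)^{3/2}\Bigr)-1\ \ge\ 3\ln(J+1)-\pi^2-7 .
\end{align*}
Since $(J+1)^3\ge V/H$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the left inequality in Theorem~\ref{thm:prophet}]
Scale so that $\mu_{\max}=1$, and hence $F\ge1$. Put $\Delta=\ln(S/(rF))-B$. We may assume $F<S/r$ and $\Delta\ge20$, and we must show $\Delta\le22$.

Given a prefix $P$, let $Q$ be its completion by the constants $X_i=\mu_i$, and put $y=w(Q)-w(P)\le B$. The guarantee on $Q$ gives
\begin{equation}\label{eq:lag}
b(P)\le w(P)+y .
\end{equation}
Therefore
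\[
G:=\max\Bigl\{F,\ \sup_P\bigl(\sqrt{b(P)}-\sqrt{w(P)}\bigr)_+^2\Bigr\}
\]
is finite, and it satisfies the hypothesis of Lemma~\ref{lem:ladder}. We will show that $G\le4F$.

\emph{Step 1: the rule must keep probability in reserve.} For every prefix $P$ of length $t$ and every $H\ge\max\{w(P),G\}$, we claim that
\begin{equation}\label{eq:reserve}
A(P)\le B-\ln^+\frac{S_{t+1}}{rH}+20 .
\end{equation}
Let $V=S_{t+1}/(8r)$. If $V<H$, the claim follows from $A(P)\le B$. Otherwise, form block $j$ by taking consecutive coordinates until their total mean reaches $4jrv_j$. In that block, let $X_i=v_j$ with probability $\mu_i/v_j$, and $X_i=0$ otherwise. Since $\mu_i\le1\le v_j$, these are valid laws, and the blocks use total mean at most
\[
\sum_j(4j+1)rv_j\le rV\sum_{j\ge1}\frac{4j+1}{j^3}\le8rV=S_{t+1}.
\]
So the blocks fit, and Lemma~\ref{lem:ladder} gives \eqref{eq:reserve}.

\emph{Step 2: the reserve limits the fallback reward.} Fix $P$, with $Q$ and $y$ as above, and set $H=w(P)+y+G$. For $s\in[0,1)$, let $t(s)$ be the last index with $\mu_{t(s)}>s$, and let $T_s=\max\{F,S_{t(s)}/r\}$. We have $f(T)>s$ exactly when $T\ge S_{t(s)}/r$. So \eqref{eq:F} becomes
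\begin{equation}\label{eq:layer}
F-1=\int_0^1\ln\frac S{rT_s}\,ds .
\end{equation}

Let $Q^t$ be the prefix of $Q$ of length $t$; it satisfies $w(Q^t)\le H$. Since $S_t\le S_{t+1}+1$ and $H\ge F\ge1$, we have $T_s\le2\max\{S_{t(s)+1}/r,H\}$. Hence \eqref{eq:reserve} gives
\[
A(Q^{t(s)})\le B-\ln(T_s/H)+21 .
\]
Writing $\mu_i=\int_0^1\one\{\mu_i>s\}\,ds$ and using \eqref{eq:layer}, we obtain
\[
y\le B\sum_i\mu_i\,\P_Q(\tau=i)\one\{i>|P|\}\le\int_0^1A(Q^{t(s)})\,ds\le F+\ln\frac HF+20-\Delta\le F+\ln\frac HF ,
\]
where $|P|$ is the length of $P$.

\emph{Step 3: bootstrap.} Put $x=w(P)/F$, $u=y/F$, and $g=G/F\ge1$. Then $H/F\le(1+x)(u+g)$. Using $F\ge1$, $\ln(1+x)\le\sqrt x$, and $\ln z\le z/e$, Step 2 gives
\[
u\le1+\sqrt x+(u+g)/e .
\]
With $g'=1.6+0.6g$, it follows that $u\le g'+2\sqrt{xg'}$. By \eqref{eq:lag}, $b(P)/F\le(\sqrt x+\sqrt{g'})^2$.

This holds for every $P$, and $g'\ge1$. The definition of $G$ thus gives $g\le g'$, that is, $G\le4F$. Now \eqref{eq:reserve}, applied to the empty prefix with $H=4F$, yields $\Delta\le20+\ln4<22$.
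\end{proof}

\subsection{Worst-Case Means and Multiple Selections}

\begin{corollary}\label{cor:worst}
For all $1\le r\le m$, we have $\ln(m/r)-24\le1/\rho^{\rm mom}_{m,r}\le\ln(m/r)+4$. In particular, $\rho^{\rm mom}_{m,r}=(1+o(1))/\ln m$ whenever $r=m^{o(1)}$.
\end{corollary}

\begin{proof}
The right inequality follows from $S\le m\mu_{\max}\le mF$. For the left one, take $\mu_i=(m+1-i)/m$. Then $S=(m+1)/2$ and $S_i\ge\mu_i^2S$, so $f(T)\le\sqrt{rT/S}$. The integral in \eqref{eq:F} is therefore at most $2$. Thus $F\le3$ and $S/(rF)\ge m/(6r)$.
\end{proof}

\begin{corollary}\label{cor:multi}
Let $1\le\ell\le r\le m$, and allow $\ell$ selections. Against either $X_{(r)}$ or $\frac1r\sum_{j\le r}X_{(j)}$, the optimal moment-based ratio $\rho$ satisfies
\[
\ln(m/r)-24\le\ell/\rho\le\ln(m/r)+4 .
\]
In particular, the usual $r$-unit prophet inequality has ratio $1/(\ln(m/r)+O(1))$.
\end{corollary}

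\begin{proof}
The second benchmark dominates the first. As in \cite[Corollary 7.2]{CRZ}, keeping only the $j$-th selection, for $j$ uniform in $\{1,\dots,\ell\}$, gives a single-choice rule with a $1/\ell$ fraction of the reward. So Corollary~\ref{cor:worst} gives the left inequality.

For the right inequality, let $\bar\mu$ be the average of the $\ell$ largest means. Put $V=2m\bar\mu/r$ and $N_T=\#\{i:X_i\ge T\}$. We mix three kinds of rules.
\begin{itemize}
\item With weight $1$, accept the $\ell$ items of largest mean. This earns $\ell\bar\mu$.
\item With density $dT/T$ on $[\bar\mu,V]$, accept the first $\ell$ values that are at least $T$. This earns at least $(\ell/r)\,T\,\E\min\{N_T,r\}$.
\item With weight $2$, mark items independently with probability $\ell/r$, and accept the first $\ell$ marked values that are at least $V$. The expected number of such values is at most $\ell/2$. By Markov's inequality, each item therefore arrives with probability at least $1/2$ while there is room, independently of its own value and mark. This earns at least $\frac\ell{2r}\sum_i\E[X_i;X_i\ge V]$.
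\end{itemize}
Since $\sum_{j\le r}X_{(j)}=\int_0^\infty\min\{N_T,r\}\,dT$, the weighted reward is at least $\frac\ell r\,\E\sum_{j\le r}X_{(j)}$. The total weight is $3+\ln(2m/r)$.
\end{proof}

\subsection{A Fixed Number of Common Moments}
Higher moments do help if they stay fixed as the horizon grows. The next theorem measures the gain. Its case $k=1$ shows that equal means are not the worst case in Corollary~\ref{cor:worst}.

\begin{theorem}\label{thm:k}
Fix $k\ge1$ and an interior vector $a=(a_1,\dots,a_k)$, and suppose every coordinate has first $k$ moments $a$. For $L=\ln(m/r)\ge2$ and admissible $\varphi$,
\[
\frac1{\rho_\infty^\varphi(a)}=\frac1{\rho_k(a)}=\frac Lk-\ln L+O_{k,a}(1).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:transfer} it suffices to consider $\rho_k(a)$.

For the algorithm, let $V=(2ma_k/r)^{1/k}$, and let $F\in(0,V)$ solve $F=a_1\ln(V/F)$. The threshold rule $T$ now accepts the first value at least $T$ among the first $m-1$ items, and otherwise accepts the last item. Put $q(T)=\P(\max_{i<m}X_i\ge T)$.

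Give weight $1$ to the threshold $F$, density $dT/T$ to the thresholds in $[F,V]$, and weight $1$ to accepting the last item. Give weight $2$ to the marking rule of Corollary~\ref{cor:multi} with $\ell=1$. Its analysis applies because $\sum_i\P(X_i\ge V)\le r/2$. The weighted reward is at least
\[
Fq(F)+(1-q(F))\,a_1\ln\frac VF+\int_F^Vq(T)\,dT+a_1+\frac1r\sum_i\E[X_i;X_i\ge V].
\]
The first two terms sum to $F$. Since $X_{(r)}\le\min\{\max_{i<m}X_i,V\}+X_m+\frac1r\sum_i(X_i-V)_+$, the display is at least $\E X_{(r)}$. The total weight is $4+z$, where $z=\ln(V/F)$ satisfies $z+\ln z=\ln(V/a_1)=L/k+O(1)$.

For the impossibility, fix a rule with guarantee $1/B$, and take $c,R_0$ from Lemma~\ref{lem:interior}. Completing a prefix by laws on $[0,R_0]$ shows that $b(P)\le w(P)+BR_0$. So Lemma~\ref{lem:ladder} applies with $G=H=(B+1)R_0$.

For $v\ge R_0$, subtract from $(1,a)$ the moments of an atom of mass $cv^{-k}$ at $v$. The result is within $c$ of $(1,a)$. Hence some compatible law on $[0,v]$ has mass at least $cv^{-k}$ at $v$. Let block $j$ consist of $\lceil4jrv_j^k/c\rceil$ copies of this law for $v=v_j$. With $V=(cm/(8r))^{1/k}$, the blocks use at most $\sum_j(4j+1)rv_j^k/c\le m$ coordinates.

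The lemma, applied to the empty prefix, gives $B\ge\ln(V/H)-17$; this inequality is trivial if $V<H$. Thus $B+\ln(B+1)\ge L/k-O(1)$, and so $B\ge L/k-\ln L-O(1)$.
\end{proof}

\section{Ambiguity under Symmetry: I.I.D.\ Values and Random Order}\label{sec:iid}

We now select one item and compare with $\E\max_iX_i$.

\begin{theorem}\label{thm:iid}
For i.i.d.\ values with all moments disclosed, the optimal worst-case ratio tends to $1/e$ as $m\to\infty$. The same holds for independent values in uniformly random order. Both statements hold within every admissible tail class.
\end{theorem}

We use the following result of Correa, D\"utting, Fischer, and Schewior \cite[Theorem 2]{CDFS}.

\begin{proposition}\label{prop:cdfs}
For every $\gamma>0$ and all large $n$, no randomized stopping rule with horizon $n$ has guarantee above $1/e+\gamma$ on all i.i.d.\ instances with finite mean.
\end{proposition}

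The hard laws in that result have different means, and those means would reveal their scale. We hide the means by mixing in many small values.

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
The classical secretary rule, with random tie-breaking, gives the lower bound $1/e$ in both models. An i.i.d.\ instance is a special case of random order, so it suffices to prove the i.i.d.\ upper bound. Fix $\gamma\in(0,1/4)$, and take $n\ge2/\gamma^4$ large enough for Proposition~\ref{prop:cdfs}.

\emph{A finite hard family.} There is a finite family $\mathcal N$ of finitely supported laws such that every rule with horizon $n$ has ratio below $1/e+2\gamma$ on some member. To see this, suppose not, and consider the grid $\{0\}\cup\{(1+\gamma)^j:j\in\Z\}$. Rules on this grid form a compact product of intervals. So one rule has guarantee $1/e+2\gamma$ on all finitely supported grid laws. By truncation and dominated convergence, it has this guarantee on all grid laws with finite mean. Rounding values down to the grid then gives guarantee $(1/e+2\gamma)/(1+\gamma)>1/e+\gamma$ on all laws with finite mean, a contradiction.

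Scale $\mathcal N$ so that every member has mean at least $1$. For $\nu\in\mathcal N$, let $b_j$ be the expected maximum of $j$ draws from $\nu$. This sequence is concave and nondecreasing, with $b_0=0$ and $b_n\ge1$.

\emph{Equalizing the means.} For large $m$, let $p=(1-\gamma)n/m$ and define a law $\psi_\nu$ as follows. With probability $p$, the item is \emph{active} and is drawn from $\nu$. Otherwise it is a \emph{filler}, equal to $\gamma$ with probability $\frac12-\xi_\nu$ and to $0$ otherwise, where
\[
\xi_\nu=\frac{p\,M_1(\nu)}{(1-p)\gamma}=O(1/m).
\]
Every $\psi_\nu$ has mean $(1-p)\gamma/2$. By Pinsker's inequality, making all fillers unbiased changes the joint law by $O(m^{-1/2})$ in total variation. The values are bounded, so this changes every expected reward by $o(1)$.

\emph{Simulation.} Suppose a rule with horizon $m$ has guarantee $\alpha\le1$ on all the $\psi_\nu$. The number $N$ of active items is binomial with mean $(1-\gamma)n$. By the Cauchy--Schwarz and Chebyshev inequalities,
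\[
\E[N/n;\,N>n]\le\sqrt{2/(\gamma^2n)}\le\gamma .
\]
By concavity, the benchmark is at least $b_n\,\E\min\{N/n,1\}\ge(1-2\gamma)b_n$.

Build a rule with horizon $n$ as follows. Sample the active positions and unbiased fillers in advance, and select nothing if $N>n$. Otherwise place the first $N$ real observations in the active positions and follow the given rule, selecting nothing if it stops at a filler. The loss from fillers is at most $\gamma$. The loss from $N>n$ is at most $\E[b_N;N>n]\le\gamma b_n$. So the new rule earns at least $(\alpha-4\gamma-o(1))b_n$ on every $\nu\in\mathcal N$. This forces $\alpha\le1/e+6\gamma+o(1)$.

The laws $\psi_\nu$ are bounded and have a common mean. Corollary~\ref{cor:bounded} with $k=1$ transfers the bound to i.i.d.\ instances in $\Tail$ with a single disclosure. Let $m\to\infty$ and then $\gamma\to0$.
\end{proof}

\section{Proof of the Construction}\label{sec:proof}

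We prove Theorem~\ref{thm:eraser}. Write $\hat f(\xi)=\int f(t)e^{-i\xi t}dt$. Let $\mathcal D$ be the set of continuous functions $f$ on $\R$ such that
\[
\sup_t|f(t)|\,(1+|t|)^\lambda e^{\varphi(\lambda^2t^2)}<\infty\qquad\text{for every }\lambda>0 .
\]
This set is closed under convolution, because one of $|s|$ and $|t-s|$ is always at least $|t|/2$.

\subsection{A Kernel with Vanishing Moments}

\begin{lemma}\label{lem:kernel}
There are a number $A>0$, an entire function $K$ that is real on $\R$, and a function $g\in\mathcal D$ such that:
\begin{enumerate}[label=(\roman*)]
\item $|K(t+z)|\le g(t)$ for all real $t$ and all complex $z$ with $|z|\le1$;
\item $\hat K$ and $\hat g$ vanish outside $[-3A,3A]$;
\item $\int K=1$, and $\int t^nK(t)\,dt=0$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By admissibility, $\int_1^\infty\varphi(j^2t^2)t^{-2}dt<\infty$ for each $j\ge1$. Choose $t_j\ge j+1$ with $\int_{t_j}^\infty(\varphi(j^2t^2)+j\ln t)\,t^{-2}dt\le2^{-j}$, and put
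\[
\omega(t)=\sum_{j\ge1}\bigl(\varphi(j^2t^2)+j\ln t\bigr)\one\{t\ge t_j\}.
\]
Then $\omega$ is nondecreasing and $\int_1^\infty\omega(t)t^{-2}dt\le1$. For every $\lambda$, we have $\omega(t)\ge\varphi(\lambda^2t^2)+\lambda\ln t$ for all large $t$.

Let $u_j=\inf\{t:\omega(t)\ge j\}$ and $\alpha_j=e/u_j$. Then
\[
A:=\sum_j\alpha_j=e\int_1^\infty\lfloor\omega(t)\rfloor t^{-2}dt<\infty .
\]
Following Ingham \cite{Ingham}, define the entire function
\[
P(z)=\prod_{j\ge1}\frac{\sin(\alpha_jz)}{\alpha_jz}.
\]
We have $|\sin z/z|\le e^{|\operatorname{Im}z|}\min\{1,1/|z|\}$, and $\alpha_j|z|\ge e$ whenever $j\le\omega(|z|)$. Therefore
\begin{equation}\label{eq:decay}
|P(z)|\le e^{A|\operatorname{Im}z|}\,e^{-\lfloor\omega(|z|)\rfloor}.
\end{equation}
On $\R$, the function $P$ is the characteristic function of a sum $Z$ of independent uniform variables on $[-\alpha_j,\alpha_j]$. In particular $|Z|\le A$.

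Set $K(z)=P(z)\sin(2Az)/(\pi z)$. Then $\hat K(\xi)=\P(|\xi-Z|\le2A)$, which equals $1$ on $[-A,A]$ and $0$ outside $[-3A,3A]$. Differentiating at $\xi=0$ gives (iii).

By \eqref{eq:decay}, both $P^2$ and $g_1(t)=\max_{|z|\le2}|K(t+z)|$ lie in $\mathcal D$. Let
\[
g=\frac{g_1*P^2}{\int_{-1}^1P(s)^2\,ds}\in\mathcal D .
\]
The transform of $P^2$ vanishes outside $[-2A,2A]$, which completes (ii). For real $|s|\le1$ and complex $|z|\le1$, we have $g_1(t-s)\ge|K(t+z)|$. This gives (i).
\end{proof}

\subsection{Cancelling the Higher Moments}
For $0\le z\le\frac12$, consider the Taylor remainder
\[
D(t,z)=K(t-z)-\sum_{l=0}^{2k+1}\frac{(-z)^l}{l!}K^{(l)}(t).
\]
Cauchy's estimate gives $|K^{(l)}(t)|/l!\le g(t)$ for all $l$. Hence
\begin{equation}\label{eq:Dbound}
|D(t,z)|\le2z^{2k+2}g(t).
\end{equation}
By Lemma~\ref{lem:kernel}(iii) and integration by parts, for all integers $N,l\ge0$,
\[
\int t^NK(t-z)\,dt=z^N,\qquad\frac{(-1)^l}{l!}\int t^NK^{(l)}(t)\,dt=\one\{N=l\}.
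\]
Consequently,
\begin{equation}\label{eq:Dmom}
\int t^{2n}D(t,z)\,dt=z^{2n}\,\one\{n>k\}\qquad(n\ge0).
\end{equation}

Next we replace these integrals by sums. The functions $t^{2n}g(t)$ and $t^{2n}D(t,z)$ are continuous and rapidly decreasing, and their transforms vanish outside $[-3A,3A]$. Put $h=1/A$ and $x_j=h(j+\theta)$ for $j\in\Z$. Since $2\pi/h>3A$, the Poisson summation formula gives, for each such function $f$ and every $\theta$,
\begin{equation}\label{eq:poisson}
h\sum_{j\in\Z}f(x_j)=\int f(t)\,dt .
\end{equation}

\subsection{Finishing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:eraser}]
Take $Y\ge4R$ with $Yh^2/16>R$, and let $\Lambda_\theta=\{Yx_j^2:j\in\Z\}$. For $\theta\in[\frac14,\frac12)$, each $|j+\theta|$ is at distance exactly $\theta$ from $\Z$. So the sets $\Lambda_\theta$ are pairwise disjoint and lie in $(R,\infty)$.

For $x\in[0,R]$, let $\sigma_x$ place at each point $Yx_j^2$ the mass
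\[
h\Bigl(2(R/Y)^{k+1}g(x_j)-D\bigl(x_j,\sqrt{x/Y}\bigr)\Bigr).
\]
By \eqref{eq:Dbound}, this mass lies between $0$ and $4h(R/Y)^{k+1}g(x_j)$. Since $g\in\mathcal D$, all polynomials and $e^\varphi$ are integrable under $\sigma_x$, uniformly in $x$. By \eqref{eq:Dmom} and \eqref{eq:poisson},
\[
M_n(\sigma_x)=\beta_n-x^n\one\{n>k\},\qquad\beta_n:=2R^{k+1}Y^{n-k-1}\int t^{2n}g(t)\,dt .
\]
The numbers $\beta_n$ depend on neither $x$ nor $\theta$. Define
\[
\Er_\theta\psi=\frac{\psi+\int\sigma_x\,d\psi(x)}{1+\beta_0},\qquad\delta=\frac{\beta_0}{1+\beta_0},\qquad c_n=\frac{\beta_n}{1+\beta_0}.
\]
Then $\Er_\theta$ is affine, and $\Er_\theta\psi$ is a law in $\Tail$ with the form in (i) and the moments in (ii). Moreover,
\[
\|\Er_\theta\psi-\psi\|_k\le\delta(1+R^k)+\beta_0+\beta_k .
\]
Since $\beta_0,\dots,\beta_k\to0$ as $Y\to\infty$, all the required bounds hold for large $Y$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

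A tail of negligible mass can hide every moment that grows faster than the objective. For online selection, this turns worst-case questions about full moment sequences into questions about means, with no loss. The resulting prophet problem can then be solved up to an additive constant in the reciprocal ratio.

Two questions remain open. First, we have not optimized our additive constants, and we do not know whether $1/\rho^{\rm mom}_{m,1}-\ln m$ converges. Second, as in \cite{CCLVZ,CRZ}, the adversary chooses the higher moments. Our results do not give the value of one prescribed indeterminate sequence, such as that of the lognormal law.

\begin{thebibliography}{99}
\bibitem{BC} C.~Berg and J.~P.~R.~Christensen. Density questions in the classical theory of moments. \emph{Ann. Inst. Fourier} 31, 1981.
\bibitem{Boas} R.~P.~Boas. The Stieltjes moment problem for functions of bounded variation. \emph{Bull. Amer. Math. Soc.} 45, 1939.
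\bibitem{CCLVZ} J.~Correa, A.~Cristi, V.~Livanos, V.~Verdugo, and J.~Zhang. On the informativeness of moments in optimal stopping. \emph{STOC}, 2026.
\bibitem{CDFS} J.~Correa, P.~D\"utting, F.~Fischer, and K.~Schewior. Prophet inequalities for i.i.d.\ random variables from an unknown distribution. \emph{EC}, 2019. arXiv:1811.06114.
\bibitem{CRZ} A.~Cristi, M.~Russo, and J.~Zhang. Moment ambiguity and the limits of robust stochastic optimization. arXiv:2609.31090, 2026.
\bibitem{Devroye} L.~Devroye. A note on the usefulness of superkernels in density estimation. \emph{Ann. Statist.} 20, 1992.
\bibitem{Duran} A.~J.~Dur\'an. The Stieltjes moments problem for rapidly decreasing functions. \emph{Proc. Amer. Math. Soc.} 107, 1989.
\bibitem{EFKT} R.~El-Yaniv, A.~Fiat, R.~M.~Karp, and G.~Turpin. Optimal search and one-way trading online algorithms. \emph{Algorithmica} 30, 2001.
\bibitem{FJWX} Y.~Feng, Y.~Jin, X.~Wu, and X.~Xiang. Mean-only prophet inequalities. arXiv:2610.24711, 2026.
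\bibitem{Ingham} A.~E.~Ingham. A note on Fourier transforms. \emph{J. London Math. Soc.} 9, 1934.
\bibitem{MSV} N.~Megow, C.~Stein, and J.~Verschae. Distributionally robust search: The power of information and the limits of moments. arXiv:2611.04559, 2026.
\bibitem{Schm} K.~Schm\"udgen. Ten lectures on the moment problem. arXiv:2008.12698, 2020.
\end{thebibliography}

\end{document}
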